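\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\asto}{\xrightarrow{\mathrm{a.s.}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nrow}{nrow}
\DeclareMathOperator{\Var}{Var}

\title{An elementary proof of the equivalences\\ between subsampling and ridge regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
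\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Patil and Du that full ensembles of subsampled ridge estimators have asymptotically equal generalized risks along certain segments in the plane of penalties $\lambda$ and subsample aspect ratios $\psi$. Averaging the normal equations over all subsamples shows that the ensemble almost solves the normal equations of a single ridge regression on the full data. The two coefficient vectors are therefore close in Euclidean norm, and no risk has to be computed. The proof uses the Sherman--Morrison formula and Burkholder's inequality, with a counting argument for the ridgeless endpoint, and it keeps the original assumptions. It covers every path except the degenerate ones contained in $\{\lambda=0,\ \psi\le1\}$. On those paths we show that the original statement is false, and that it becomes true for $\psi<1$ when the feature entries have a bounded density.
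\end{abstract}

\section{Introduction}

Bagging and subagging average a predictor over random subsets of the training data \cite{breiman,buhlmann}. For ridge regression with $p$ features and $n$ observations, where $p/n\to\phi$, this averaging acts as an additional ridge penalty. Patil and Du \cite[Theorem 1]{pd} gave a general form of this principle. Fit ridge regression with penalty $\lambda$ on each subsample of size $p/\psi$ and average the fits. Then every generalized quadratic risk of the average is asymptotically constant as $(\lambda,\psi)$ moves along a segment joining a ridge estimator $(\bar\lambda,\phi)$ to a ridgeless ensemble $(0,\bar\psi)$. No model for the response is needed.

The proof in \cite{pd} finds a deterministic approximation of each risk and observes that it is constant on the segment. This raises two questions.
\begin{enumerate}[label=(\alph*),leftmargin=7mm]
\item \textbf{The need for risk formulas.} The risk of an average involves pairs of overlapping subsamples, and a nonlinear response produces terms that depend on the features. Most of the work goes into these two complications, yet neither affects the path. Can they be avoided?
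\item \textbf{The ridgeless endpoint.} The full ensemble contains exponentially many fits, and without a penalty one badly conditioned fit can dominate the average. When does the equivalence extend to $\lambda=0$?
\end{enumerate}
We answer the first question by comparing the estimators directly, and the second by controlling all subsamples at once. Table~\ref{tab:comparison} compares the available proofs.

\begin{table}[t]
\centering\small
\caption{Proofs of risk equivalence for full ensembles with general responses.}
\label{tab:comparison}
\begin{tabular}{lp{3.9cm}p{7.3cm}}
\toprule
& \textbf{Object analyzed} & \textbf{Tools}\\
\midrule
Patil and Du \cite{pd} & bias, variance and cross term of each risk & two-resolvent equivalents for overlapping subsamples, off-diagonal concentration, anisotropic local law\\
Du and Patil \cite{dp} & decomposition of the prediction risk & infinitesimal freeness, $S$-transforms, free sketching equivalence\\
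This paper & difference of two coefficient vectors & Sherman--Morrison formula, Burkholder's inequality, lattice counting at $\lambda=0$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Summary of contributions}

\begin{enumerate}[label=(\arabic*),leftmargin=7mm]
\item \textbf{Risk equivalences.} On every path with $\bar\psi>1$, both endpoints included, the full ensembles agree asymptotically in Euclidean norm (Theorem~\ref{thm:risk}). These paths contain all points with $\lambda>0$ or $\psi>1$. The proof rests on one exact identity (Proposition~\ref{prop:identity}) and imports no limit theorem from random matrix theory.
\item \textbf{Structural equivalences.} The equivalence of linear functionals for finite ensembles \cite[Theorem 3]{pd} follows on the same paths in a few lines (Theorem~\ref{thm:structural}).
\item \textbf{Degenerate paths.} The statement in \cite{pd} also includes $\phi<\bar\psi\le1$. We do not prove it there, because it is false for every such pair $(\phi,\bar\psi)$ (Proposition~\ref{prop:false}). A bounded density restores it for $\bar\psi<1$ (Proposition~\ref{prop:density}).
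\end{enumerate}

\subsection{Related work}

\paragraph{Ensembles and ridge regression.}
Equivalences of prediction risk in linear models were found in \cite{ljb,pdk,dpk}. The extension in \cite{pd} builds on the resolvent calculations of \cite{pdk,dpk}, on concentration arguments from \cite{bmr}, and on the local law of \cite{ky}. Du and Patil \cite{dp} later treated general observation weights that are asymptotically free from the data, using the sketching theory of \cite{lpjbt,pl}. Risk asymptotics for subagged M-estimators with Gaussian features appear in \cite{koriyama}. Much earlier, Malzahn and Opper \cite{mo} approximated resampling averages of Gaussian process regression by the replica and TAP methods. Our argument is close in spirit to such cavity calculations.

\paragraph{Rank-one updates.}
The closest earlier proof technique is that of Derezi\'nski, Liang, Liao and Mahoney \cite{dllm}. They use a rank-one update to approximate, in operator norm, the expected projection of a sub-Gaussian sketch by a ridge resolvent. Related estimates for the bias of sketched and subsampled least squares are in \cite{gtd,ngdl}. Here the update is averaged over the subsets of a fixed dataset and applied to the normal equations. Replacing all leverages by one number is the idea behind generalized cross-validation \cite{ghw}. Lemma~\ref{lem:penalty} is the standard derivation of the Marchenko--Pastur equation \cite{bs}, included for completeness.

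\paragraph{Invertibility of submatrices.}
Lemma~\ref{lem:invertible} combines the splitting into compressible and incompressible vectors of Rudelson and Vershynin \cite{rv08} with random rounding as used by Livshyts \cite{livshyts}. For sign matrices, linear independence of all subsets of the relevant size was established in \cite{fssz}.

\section{Notation and preliminaries}

\paragraph{Ensemble estimators.}
The observations $(x_i,y_i)\in\RR^p\times\RR$, $i\in[n]$, are i.i.d. They form the rows of $X$ and the entries of $y$. A subscript $I\subseteq[n]$ selects rows, and $\cD_I=(X_I,y_I)$. For $|I|=k$ and $\lambda\ge0$, put
\[
\hb^\lambda(I)=(X_I^\top X_I+k\lambda\,\Id)^{+}X_I^\top y_I,\qquad
\hb^\lambda_{k,M}=\frac1M\sum_{\ell=1}^M\hb^\lambda(I_\ell),\qquad
\hb^\lambda_{k,\infty}=\EE_I\,\hb^\lambda(I).
\]
Here $+$ denotes the Moore--Penrose inverse, $I_1,\dots,I_M$ are uniform $k$-subsets drawn independently of the data, and $\EE_I$ is the average over all $k$-subsets with the data held fixed. We write $\hb^\lambda_n=\hb^\lambda([n])$. A subsample aspect ratio $\psi$ corresponds to the size $k(\psi)=\min\{n,\lfloor p/\psi\rfloor\}$. The estimator is zero when $k=0$ or $\lambda=\infty$.

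\paragraph{Generalized risks.}
Let $\beta_0=\EE[x_1x_1^\top]^{-1}\EE[x_1y_1]$. As in \cite{pd}, a matrix $A$ and a vector $b$ define the risk
\[
R(\hb;A,b,\beta_0)=\frac{\|A(\hb-\beta_0)+b\|^2}{\nrow(A)}.
\]

\paragraph{Asymptotic equivalence.}
Throughout, $n\to\infty$ and $p/n\to\phi\in(0,\infty)$. For scalars, $U\simeq V$ means $U-V\asto0$. For vectors, it means $a^\top(U-V)\asto0$ for every sequence $a$ of bounded norm that is independent of the data and the subsamples. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $\be_j$ is a standard basis vector. The constants $c,C>0$ do not depend on $n$ and may change from line to line.

\section{Risk equivalences of full ensembles}
\label{sec:risk}

We work under the two assumptions of \cite{pd}. The distributions may change with $n$, and the datasets for different $n$ may be coupled in any way.

\begin{assumption}[Responses]\label{asm:y}
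For some $\mu>0$, we have $\EE y_i=0$ and $\EE|y_i|^{4+\mu}\le C$.
\end{assumption}

\begin{assumption}[Features]\label{asm:x}
We have $X=Z\Sigma^{1/2}$. The entries of $Z$ are i.i.d.\ with mean $0$, variance $1$, and $\EE|z_{ij}|^{4+\nu}\le C$ for some $\nu>0$. The matrix $\Sigma$ is deterministic and symmetric, with spectrum in a fixed interval $[r_{\min},r_{\max}]\subset(0,\infty)$.
\end{assumption}

Let $H_p$ be the empirical distribution of the eigenvalues of $\Sigma$; it need not converge. Define
\[
g(u)=\int\frac{ur}{1+ur}\,dH_p(r),
\]
which increases from $0$ to $1$ on $[0,\infty)$. Given $\bar\psi\in[\phi,\infty]$, the path of \cite{pd} is the segment $\cP$ from $(\bar\lambda,\phi)$ to $(0,\bar\psi)$, where
\begin{equation}\label{eq:path}
\frac1v=\bar\lambda+\phi\,\frac{g(v)}v=\bar\psi\,\frac{g(v)}v .
\end{equation}
For $1<\bar\psi<\infty$, this says that $g(v)=1/\bar\psi$ and $\bar\lambda=(1-\phi/\bar\psi)/v$. The limiting solutions are $(\bar\lambda,v)=(\infty,0)$ for $\bar\psi=\infty$ and $(\bar\lambda,v)=(0,\infty)$ for $\bar\psi\le1$. Since $\cP$ depends on $p$, we allow the points chosen on it to be arbitrary deterministic sequences.

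\begin{theorem}[Norm and risk equivalences]\label{thm:risk}
Suppose Assumptions~\ref{asm:y}--\ref{asm:x} hold. Let $\bar\psi\in[\phi,\infty]$, with $\bar\psi>1$ or $\bar\psi=\phi$. For any $(\lambda_1,\psi_1),(\lambda_2,\psi_2)\in\cP$, with $k_j=k(\psi_j)$,
\begin{equation}\label{eq:norm}
\big\|\hb^{\lambda_1}_{k_1,\infty}-\hb^{\lambda_2}_{k_2,\infty}\big\|\asto0 .
\end{equation}
Moreover, whenever $\nrow(A)^{-1/2}(\|A\|+\|b\|)$ is almost surely bounded,
\begin{equation}\label{eq:risk}
R\big(\hb^{\lambda_1}_{k_1,\infty};A,b,\beta_0\big)\simeq R\big(\hb^{\lambda_2}_{k_2,\infty};A,b,\beta_0\big).
\end{equation}
\end{theorem}

Statement \eqref{eq:risk} is \cite[Theorem 1]{pd}, without the requirement that $(A,b)$ be independent of the data. In particular, it applies to the in-sample risk and the training error, where $A=X$, as soon as $\|X\|/\sqrt n$ is almost surely bounded. That bound holds when $Z$ is the corner of one infinite i.i.d.\ array \cite{ybk}.

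The reason for the theorem is as follows. Adding an observation to a subsample divides its residual by $1+h$, where $h$ is its leverage relative to that subsample. If all leverages are nearly equal, then the average in-sample residual of each observation is nearly a fixed multiple of its average out-of-sample residual. The normal equations of the subsamples then add up to normal equations for the whole dataset.

To make this exact, fix $t>0$ and $\tau\ge0$. For $I\subseteq[n]$ and $i\notin I$, define
\begin{gather*}
G_I=(X_I^\top X_I+t\,\Id)^{-1},\qquad \beta_I=G_IX_I^\top y_I,\\
e_{Ii}=y_i-x_i^\top\beta_I,\qquad h_{Ii}=x_i^\top G_Ix_i,\qquad
\delta_{Ii}=e_{Ii}\,\frac{h_{Ii}-\tau}{1+h_{Ii}} .
\end{gather*}
Set $\delta_{Ii}=0$ for $i\in I$, so that $\delta_I\in\RR^n$.

\begin{proposition}[Averaged normal equations]\label{prop:identity}
Let $(X,y)$ be any dataset, and let $1\le k<n$ and $\lambda>0$. Put
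\[
t=k\lambda,\qquad w=\frac{k+1}{t(1+\tau)},\qquad s=t+\frac{n-k}{w}.
\]
Then
\begin{equation}\label{eq:identity}
X^\top y-(X^\top X+s\,\Id)\,\hb^\lambda_{k,\infty}
=X^\top\EE_I\delta_I+\frac1w\,\EE_I\sum_{i\notin I}(\beta_{I\cup i}-\beta_I),
\end{equation}
and consequently
\begin{equation}\label{eq:bound}
\big\|\hb^\lambda_{k,\infty}-\hb^{s/n}_n\big\|
\le\frac1{\sqrt t}\,\EE_I\bigg[\|\delta_I\|+\frac1{n-k}\sum_{i\notin I}|e_{Ii}|\bigg].
\end{equation}
\end{proposition}

The right side of \eqref{eq:bound} involves one subsample at a time, and only observations outside that subsample. Such observations are independent of the fit. Thus we never compare two overlapping subsamples, and we never split the response into linear and nonlinear parts.

\section{Structural equivalences of finite ensembles}
\label{sec:structural}

A linear functional of a single fit concentrates around its mean. Combining this fact with Theorem~\ref{thm:risk} recovers \cite[Theorem 3]{pd} on the same paths.

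\begin{theorem}[Structural equivalences]\label{thm:structural}
In the setting of Theorem~\ref{thm:risk}, we have $\hb^{\lambda_1}_{k_1,M}\simeq\hb^{\lambda_2}_{k_2,M}$ for every $M\in\mathbb N\cup\{\infty\}$.
\end{theorem}

\section{Limits of the equivalences}
\label{sec:limits}

It remains to consider $\phi<\bar\psi\le1$. Here $\cP=\{0\}\times[\phi,\bar\psi]$, and the claim is that subagged least squares has the same risk as least squares. The passage to $\lambda=0$ in \cite{pd} uses the limiting smallest singular value of one subsample inside an average over all subsamples. For $\bar\psi>1$, Lemma~\ref{lem:invertible} supplies the uniform bound that this step needs. For $\bar\psi\le1$, the conclusion itself can fail.

\begin{proposition}[Failure on degenerate paths]\label{prop:false}
Let $0<\phi<\bar\psi\le1$ and $p=\lceil\phi n\rceil$. Let $y$ be a standard Gaussian vector independent of $X$, and let $b=0$. In each of the following cases Assumptions~\ref{asm:y}--\ref{asm:x} hold, but the difference of the risks at $(0,\phi)$ and $(0,\bar\psi)$ does not tend to zero, even in probability.
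\begin{enumerate}[label=(\arabic*),leftmargin=7mm]
\item $A=\Id$, and the entries of $X$ are i.i.d.\ from a suitable bounded symmetric distribution that does not depend on $n$.
\item $\bar\psi=1$, $A=\be_1^\top$, and the entries of $X$ are i.i.d.\ standard Gaussian.
\end{enumerate}
\end{proposition}

By the second example, smoothness of the feature distribution does not help at $\bar\psi=1$. Below this value it does.

\begin{proposition}[Equivalences under a bounded density]\label{prop:density}
Suppose Assumptions~\ref{asm:y}--\ref{asm:x} hold, and $z_{ij}$ has a density bounded uniformly in $n$. Then the conclusions of Theorems~\ref{thm:risk} and~\ref{thm:structural} also hold for $\phi<\bar\psi<1$.
\end{proposition}

\section{Discussion}

For a positive penalty, independence of the feature coordinates enters the proof only through the moment bounds \eqref{eq:forms} for linear and quadratic forms. That part of the argument therefore applies to any i.i.d.\ feature vectors satisfying those bounds. The ridgeless endpoint is different, since it depends on the worst subsample, and Section~\ref{sec:limits} shows that this dependence is real. We have not revisited the data-dependent paths or the monotonicity theorem of \cite{pd}.

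\appendix

\section*{Organization of the appendix}

Appendix~\ref{app:risk} contains the whole proof of Theorem~\ref{thm:risk}. A positive penalty needs only Proposition~\ref{prop:identity} and Lemmas~\ref{lem:error} and~\ref{lem:penalty}; the ridgeless endpoint also needs Lemma~\ref{lem:invertible}. Appendices~\ref{app:structural} and~\ref{app:limits} prove the remaining statements.

\section{Proofs of results in Section~\ref{sec:risk}}
\label{app:risk}

We first record three standard facts.

\paragraph{Concentration.}
Burkholder's inequality \cite{burkholder} gives $\|\sum_id_i\|_{L^r}\le C_r(\sum_i\|d_i\|_{L^r}^2)^{1/2}$ for martingale differences $d_i$ and $2\le r<\infty$. Let $F$ be a function of independent variables, and let $F_i$ be any function that does not involve the $i$th one. The $i$th Doob difference of $F$ equals that of $F-F_i$, so
\begin{equation}\label{eq:burkholder}
\|F-\EE F\|_{L^r}\le C_r\Big(\sum_i\|F-F_i\|_{L^r}^2\Big)^{1/2}.
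\end{equation}
Fix $q,q'$ with $2<q<q'=2+\min(\mu,\nu)/2$. For a deterministic vector $a$ and a deterministic symmetric matrix $B$,
\begin{equation}\label{eq:forms}
\|a^\top x_i\|_{L^{2q'}}\le C\|a\|,\qquad \Var(x_i^\top Bx_i)\le Cp\|B\|^2 .
\end{equation}
The first bound follows from \eqref{eq:burkholder}, and the second by expanding the square. Also, \eqref{eq:burkholder} gives $\EE\big|\|y\|^2/n-\EE y_1^2\big|^q\le Cn^{-q/2}$. This is summable, so almost surely $\|y\|^2/n\le C$ for all large $n$.

\paragraph{Adding one observation.}
For $i\notin I$, the Sherman--Morrison formula gives
\begin{equation}\label{eq:sm}
G_{I\cup i}\,x_i=\frac{G_Ix_i}{1+h_{Ii}},\qquad
\beta_{I\cup i}-\beta_I=\frac{G_Ix_i\,e_{Ii}}{1+h_{Ii}},\qquad
y_i-x_i^\top\beta_{I\cup i}=\frac{e_{Ii}}{1+h_{Ii}} .
\end{equation}
Since $\|G_Ix_i\|^2\le h_{Ii}/t$, we have $\|\beta_{I\cup i}-\beta_I\|\le|e_{Ii}|/\sqrt t$. For the same reason, the matrix $G_I-G_{I\cup i}=G_Ix_ix_i^\top G_I/(1+h_{Ii})$ has trace norm at most $1/t$.

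\paragraph{Changing the penalty.}
Suppose $|I|=k$ and $\sigma+\min(\lambda,\lambda')\ge c$ for each nonzero eigenvalue $\sigma$ of $X_I^\top X_I/k$. Then
\begin{equation}\label{eq:lipschitz}
\|\hb^\lambda(I)-\hb^{\lambda'}(I)\|\le c^{-3/2}\,|\lambda-\lambda'|\,\|y\|/\sqrt k .
\end{equation}
This follows from the singular value decomposition and the bound $\sqrt\sigma/((\sigma+\lambda)(\sigma+\lambda'))\le c^{-3/2}$.

\subsection{Proof of Theorem~\ref{thm:risk}}
\label{app:main}

If $\bar\psi=\phi$, the path is a single point. If $\bar\psi=\infty$, each point of the path has $\lambda=\infty$ or $k=0$, so both estimators vanish. Assume from now on that $\max(1,\phi)<\bar\psi<\infty$.

For $\lambda>0$, or for $\lambda=0$ and $\psi>1$, define $v(\lambda,\psi)>0$ and $\Lambda(\lambda,\psi)$ by
\begin{equation}\label{eq:fixed}
\lambda\,v(\lambda,\psi)+\psi\,g(v(\lambda,\psi))=1,\qquad
\Lambda(\lambda,\psi)=\frac\phi\psi\,\lambda+\Big(1-\frac\phi\psi\Big)\frac1{v(\lambda,\psi)} .
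\end{equation}
With $v$ as in \eqref{eq:path}, the equation $\lambda v+\psi g(v)=1$ is affine in $(\lambda,\psi)$ and holds at both ends of $\cP$. Hence $v(\lambda,\psi)=v$ and $\Lambda(\lambda,\psi)=\bar\lambda$ throughout $\cP$. Since $g(v)=1/\bar\psi$, we have $1/r_{\max}\le(\bar\psi-1)v\le1/r_{\min}$. Thus $v$ and $\bar\lambda$ lie in $[c,C]$.

\medskip\noindent(1) \underline{Positive penalty.}
Take any $\lambda\in[c,C]$ and $\psi\in[\phi,\bar\psi]$, not necessarily on $\cP$, and let $k=k(\psi)$. We claim that
\begin{equation}\label{eq:positive}
\big\|\hb^\lambda_{k,\infty}-\hb_n^{\Lambda(\lambda,\psi)}\big\|\asto0 .
\end{equation}
Apply Proposition~\ref{prop:identity} with $\tau=\EE\tr(\Sigma G_I)$, which is the same for all $k$-subsets $I$. By Lemma~\ref{lem:error} and Minkowski's inequality, the right side of \eqref{eq:bound} has $L^{2q}$ norm at most $Cn^{-1/4}$. Since $\sum_nn^{-q/2}<\infty$, we obtain $\|\hb^\lambda_{k,\infty}-\hb_n^{s/n}\|\asto0$. (If $k=n$, then $s/n=\lambda$ and this difference is zero.) Next,
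\[
\frac sn=\frac kn\,\lambda+\Big(1-\frac kn\Big)\frac1w,
\]
so Lemma~\ref{lem:penalty} and $k/n-\phi/\psi\to0$ give $s/n-\Lambda(\lambda,\psi)\to0$. Now \eqref{eq:lipschitz} yields \eqref{eq:positive}.

\medskip\noindent(2) \underline{The whole path.}
Let $(\lambda,\psi)\in\cP$, and fix $\psi_0$ strictly between $\max(1,\phi)$ and $\bar\psi$. If $\psi\le\psi_0$, then $\lambda\ge c$. If $\psi>\psi_0$, then $k\le p/\psi_0$, and Lemma~\ref{lem:invertible} shows that almost surely, for large $n$, $X_IX_I^\top/k\succeq c\,\Id$ for all $k$-subsets $I$. In either case \eqref{eq:lipschitz} applies, and for each $\epsilon>0$,
\begin{equation}\label{eq:uniform}
\limsup_n\max_{|I|=k}\|\hb^\lambda(I)-\hb^{\lambda+\epsilon}(I)\|\le C\epsilon\qquad\text{almost surely},
\end{equation}
where $C$ does not depend on $\epsilon$.

Put $v_\epsilon=v(\lambda+\epsilon,\psi)\le v$. Subtracting the equations for $v$ and $v_\epsilon$ gives $\psi(g(v)-g(v_\epsilon))\le\epsilon v_\epsilon$. Since $g'\ge c$ on $[0,v]$, we get $v-v_\epsilon\le C\epsilon$, and so $|\Lambda(\lambda+\epsilon,\psi)-\bar\lambda|\le C\epsilon$ for small $\epsilon$. Combining \eqref{eq:uniform}, \eqref{eq:positive} at $(\lambda+\epsilon,\psi)$, and \eqref{eq:lipschitz} for the full data, we find
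\[
\limsup_n\big\|\hb^\lambda_{k,\infty}-\hb_n^{\bar\lambda}\big\|\le C\epsilon\qquad\text{almost surely}.
\]
Letting $\epsilon\to0$ along a sequence proves \eqref{eq:norm}.

\medskip\noindent(3) \underline{Risks.}
The map $\beta\mapsto R(\beta;A,b,\beta_0)^{1/2}$ is Lipschitz with constant $\nrow(A)^{-1/2}\|A\|$. Its value at $\hb_n^{\bar\lambda}$ is almost surely bounded, because $\|\hb_n^{\bar\lambda}\|^2\le\|y\|^2/(n\bar\lambda)$ and $\|\beta_0\|^2\le\EE y_1^2/r_{\min}$. So both risks in \eqref{eq:risk} differ from the risk of $\hb_n^{\bar\lambda}$ by $o(1)$ almost surely. \qed

\subsection{Proof of Proposition~\ref{prop:identity}}

Write $\bar\beta=\EE_I\beta_I=\hb^\lambda_{k,\infty}$. The normal equations on a set $J$ read $t\beta_J=\sum_{i\in J}x_i(y_i-x_i^\top\beta_J)$. Averaging them over sets of size $k$ gives
\begin{equation}\label{eq:sizek}
X^\top(y-X\bar\beta)=t\bar\beta+\EE_I\sum_{i\notin I}x_ie_{Ii}.
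\end{equation}
Now sum them over sets $J$ of size $k+1$. Each such $J$ has the form $I\cup i$ in exactly $k+1$ ways, so the last formula in \eqref{eq:sm} gives
\begin{equation}\label{eq:sizek1}
\EE_I\sum_{i\notin I}x_i\,\frac{e_{Ii}}{1+h_{Ii}}=\frac t{k+1}\,\EE_I\sum_{i\notin I}\beta_{I\cup i}.
\end{equation}
Substitute $e_{Ii}=\delta_{Ii}+(1+\tau)e_{Ii}/(1+h_{Ii})$ in \eqref{eq:sizek} and use \eqref{eq:sizek1}:
\[
X^\top(y-X\bar\beta)=t\bar\beta+X^\top\EE_I\delta_I+\frac1w\,\EE_I\sum_{i\notin I}\beta_{I\cup i}.
\]
Subtracting $s\bar\beta=t\bar\beta+w^{-1}\EE_I\sum_{i\notin I}\beta_I$ from both sides proves \eqref{eq:identity}.

Multiply \eqref{eq:identity} by $(X^\top X+s\,\Id)^{-1}$. The left side becomes $\hb_n^{s/n}-\bar\beta$. On the right, use
\[
\|(X^\top X+s\,\Id)^{-1}X^\top\|\le\frac1{\sqrt t},\qquad
\frac1w\,\|(X^\top X+s\,\Id)^{-1}\|\le\frac1{n-k},\qquad
\|\beta_{I\cup i}-\beta_I\|\le\frac{|e_{Ii}|}{\sqrt t}.
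\]
This gives \eqref{eq:bound}. \qed

\subsection{Technical lemmas}

The first two lemmas are set in part (1) of Appendix~\ref{app:main}. Thus $t=k\lambda$ is of order $n$, $I$ is a fixed $k$-subset, $\tau_I=\tr(\Sigma G_I)$, and $\tau=\EE\tau_I$. Note that $0\le\tau_I\le pr_{\max}/t\le C$.

\begin{lemma}[Size of the error]\label{lem:error}
For $i\notin I$,
\[
\|e_{Ii}\|_{L^{2q}}\le C,\qquad \|h_{Ii}-\tau\|_{L^2}\le Cn^{-1/2},\qquad \big\|\,\|\delta_I\|\,\big\|_{L^{2q}}\le Cn^{1/4}.
\]
\end{lemma}

\begin{proof}
Comparing the ridge objective at $\beta_I$ and at $0$ gives $\|\beta_I\|^2\le\|y_I\|^2/t$, so $\|\beta_I\|$ is bounded in $L^{2q'}$. The observation $(x_i,y_i)$ is independent of $\cD_I$. By \eqref{eq:forms}, $e_{Ii}$ is therefore bounded in $L^{2q'}$, and
\[
\EE[e_{Ii}^4\mid\cD_I]\le C(1+\|\beta_I\|^4),\qquad
\EE[(h_{Ii}-\tau)^2\mid\cD_I]\le C/n+(\tau_I-\tau)^2 .
\]
Deleting one observation changes $\tau_I$ by at most $r_{\max}/t$. Hence \eqref{eq:burkholder} gives $\|\tau_I-\tau\|_{L^r}\le C_rn^{-1/2}$ for every finite $r$. The first two claims follow.

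The ratio $\delta_{Ii}/e_{Ii}=(h_{Ii}-\tau)/(1+h_{Ii})$ is bounded in absolute value both by $1+\tau$ and by $|h_{Ii}-\tau|$. So its fourth power is at most $C(h_{Ii}-\tau)^2$, and the Cauchy--Schwarz inequality gives
\[
m_I:=\EE[\delta_{Ii}^2\mid\cD_I]\le C(1+\|\beta_I\|^2)\big(n^{-1/2}+|\tau_I-\tau|\big).
\]
Since $q<q'$, H\"older's inequality yields $\|m_I\|_{L^q}\le Cn^{-1/2}$. Given $\cD_I$, the variables $\delta_{Ii}^2$, $i\notin I$, are i.i.d.\ with mean $m_I$ and are at most $Ce_{Ii}^2$. Applying \eqref{eq:burkholder} conditionally, we get
\[
\big\|\,\|\delta_I\|^2\big\|_{L^q}\le n\|m_I\|_{L^q}+C\sqrt n\,\|e_{Ii}^2\|_{L^q}\le C\sqrt n .\qedhere
\]
\end{proof}

\begin{lemma}[Identification of the penalty]\label{lem:penalty}
The number $w=(k+1)/(t(1+\tau))$ lies in $[c,C]$, and $w-v(\lambda,\psi)\to0$.
\end{lemma}

\begin{proof}
The first claim follows from $0\le\tau\le C$. Let $J=I\cup i$ with $i\notin I$, adjoining an independent observation if $k=n$. With $Q=(w\Sigma+\Id)^{-1}$,
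\[
Q-tG_J=G_J(X_J^\top X_J-tw\Sigma)Q .
\]
Multiply by $\Sigma$ and take the expected trace. By exchangeability and \eqref{eq:sm}, with $f=x_i^\top Q\Sigma G_Ix_i$,
\[
\tr(\Sigma Q)-t\,\EE\tr(\Sigma G_J)=(k+1)\,\EE\Big[\frac f{1+h_{Ii}}-\frac{\tr(\Sigma G_J\Sigma Q)}{1+\tau}\Big].
\]
Replacing $G_J$ by $G_I$ changes each side by $O(1)$, since their difference has trace norm at most $1/t$. Also $\EE\tr(\Sigma G_I\Sigma Q)=\EE f$, and $\|f\|_{L^2}\le C$ because $|f|\le C\|x_i\|^2/n$. By Lemma~\ref{lem:error},
\[
|\tr(\Sigma Q)-t\tau|\le(k+1)\,\EE|f(h_{Ii}-\tau)|+C\le C\sqrt n .
\]
Here $\tr(\Sigma Q)=pg(w)/w$ and $t\tau=(k+1)/w-t$. Multiplying by $w/k$ and using $p/k-\psi\to0$, we find $\lambda w+\psi g(w)\to1$. The function $u\mapsto\lambda u+\psi g(u)$ has slope at least $\lambda\ge c$ and equals $1$ at $v(\lambda,\psi)$, which proves the second claim.
\end{proof}

\begin{lemma}[Invertibility of all wide subsamples]\label{lem:invertible}
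For each $\gamma\in(0,1)$ there is $c>0$ such that almost surely, for all large $n$, $\|Z^\top a\|\ge c\sqrt p\,\|a\|$ for every $a\in\RR^n$ with at most $\gamma p$ nonzero coordinates.
\end{lemma}

\begin{proof}
By Chebyshev's inequality, $\|Z\|_F^2\le2np$ outside an event of summable probability $O(n^{-2})$. Assume this bound. Let $0<\eta\le1/2$, and suppose that a unit vector $a$ with at most $\gamma p$ nonzero coordinates satisfies $\|Z^\top a\|\le\eta\sqrt p$.

Round its coordinates independently and without bias to neighboring points of $(\eta/\sqrt n)\ZZ$, leaving zeros fixed, and call the result $a'$. Over this rounding, $\EE\|a'\|_1=\|a\|_1$ and
\[
\EE\|Z^\top(a'-a)\|^2\le\frac{\eta^2}{4n}\|Z\|_F^2\le\frac{\eta^2p}2 .
\]
By Markov's inequality, some outcome satisfies
\begin{equation}\label{eq:rounded}
\|a'-a\|_\infty\le\eta/\sqrt n,\qquad \|a'\|_1\le2\|a\|_1,\qquad \|Z^\top a'\|\le3\eta\sqrt p .
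\end{equation}
In particular, $1/2\le\|a'\|\le2$. We rule out such vectors by a union bound. The number of integer vectors in $\RR^n$ with $\ell_1$ norm at most $N$ and $j$ nonzero coordinates is $2^j\binom nj\binom Nj$. For a fixed $a'$, the coordinates of $Z^\top a'$ are independent copies of $\xi=\sum_ia_i'z_{i1}$. So for each $\kappa>0$,
\begin{equation}\label{eq:laplace}
\PP\big(\|Z^\top a'\|\le3\eta\sqrt p\big)\le\big(e^{9\kappa\eta^2}\,\EE e^{-\kappa\xi^2}\big)^p .
\end{equation}
We split the vectors $a$ according to a small constant $\rho$, and use a different $\eta$ in each case.

\medskip\noindent(1) \underline{$\|a\|_1\le\rho\sqrt n$.}
Take $\eta=1/12$. Since $\EE\xi^2\ge1/4$ and $\EE\xi^4\le C$, a small constant $\kappa$ gives $\EE e^{-\kappa\xi^2}\le1-\kappa/4+C\kappa^2\le e^{-\kappa/8}$. So \eqref{eq:laplace} is at most $e^{-\kappa p/16}$. The integer vector $\sqrt n\,a'/\eta$ has $\ell_1$ norm at most $N=\lfloor24\rho n\rfloor$, which leaves at most $(3en/N)^N$ choices. Fix $\rho$ so small that this is at most $e^{\kappa p/32}$ for large $n$. The union bound is then $e^{-\kappa p/32}$.

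\medskip\noindent(2) \underline{$\|a\|_1>\rho\sqrt n$.}
Take $\eta\le\rho/4$. The coordinates of $a$ larger than $2/(\rho\sqrt n)$ in absolute value contribute at most $\rho\sqrt n/2$ to $\|a\|_1$. The remaining ones therefore have Euclidean norm at least $\rho/2$. By \eqref{eq:rounded}, the coordinates of $a'$ with $|a_i'|\le3/(\rho\sqrt n)$ have Euclidean norm at least $\rho/4$.

By Taylor's theorem, the characteristic function $\varphi$ of $z_{11}$ satisfies $|\varphi(u)|\le e^{-u^2/4}$ for $|u|\le u_0$, where $u_0>0$ depends only on the moment bound. With $\zeta$ standard Gaussian, $\eta$ fixed and $n$ large,
\[
\EE e^{-\xi^2/\eta^2}=\EE\prod_i\varphi\big(\sqrt2\,\zeta a_i'/\eta\big)
\le\EE e^{-\zeta^2\rho^2/(32\eta^2)}+\PP\big(|\zeta|>u_0\eta\rho\sqrt n/5\big)\le5\eta/\rho .
\]
Taking $\kappa=\eta^{-2}$ bounds \eqref{eq:laplace} by $(C\eta/\rho)^p$. This time $N=\lfloor2n/\eta\rfloor$, and the number of choices of $a'$ is at most $3^n\sum_{j\le\gamma p}\binom Nj\le C^p\eta^{-\gamma p}$. The union bound is $(C\eta^{1-\gamma}/\rho)^p$, which is at most $2^{-p}$ for a small constant $\eta$.

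\medskip
Both bounds are summable. The Borel--Cantelli lemma gives the claim, with $c$ the smaller of the two values of $\eta$.
\end{proof}

\section{Proof of the result in Section~\ref{sec:structural}}
\label{app:structural}

\subsection{Proof of Theorem~\ref{thm:structural}}

If $\bar\psi=\phi$, the two sides are the same estimator, and if $\bar\psi=\infty$, both vanish. Otherwise, by \eqref{eq:norm}, it suffices to show that $\hb^\lambda_{k,M}\simeq\hb^\lambda_{k,\infty}$. By \eqref{eq:uniform}, we may replace $\lambda$ with $\lambda+\epsilon$ and so assume $\lambda\ge c$.

Condition on the test vector $a$, normalized so that $\|a\|\le1$, and on the subsamples. The bound on $e_{Ii}$ in Lemma~\ref{lem:error} holds equally for sets of size $k-1$. Hence \eqref{eq:sm} and \eqref{eq:forms} give, for $i\in I$,
\[
\|a^\top(\beta_I-\beta_{I\setminus i})\|_{L^q}\le\|a^\top G_{I\setminus i}\,x_i\|_{L^{2q}}\,\|e_{I\setminus i,i}\|_{L^{2q}}\le C/n .
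\]
By \eqref{eq:burkholder}, $\|a^\top\beta_I-\EE a^\top\beta_I\|_{L^q}\le Cn^{-1/2}$. The mean does not depend on $I$, so averaging gives $\|a^\top(\hb^\lambda_{k,M}-\hb^\lambda_{k,\infty})\|_{L^q}\le Cn^{-1/2}$. Since $q>2$, this difference tends to zero almost surely. \qed

\section{Proofs of results in Section~\ref{sec:limits}}
\label{app:limits}

\subsection{Proof of Proposition~\ref{prop:false}}

Here $\beta_0=0$ and $k(\phi)=n$. Put $k=k(\bar\psi)\ge p$. The two estimators are $X^+y$ and $Wy$, where $W=\EE_I(L_IX)^+$ and $L_I$ sets the rows outside $I$ to zero.

\medskip\noindent(1) \underline{A discrete distribution.}
Fix $\pi$ with $\max(1/2,\phi/\bar\psi)<\pi<1$. Choose sample sizes $n_1<n_2<\cdots$, with dimensions $p_\ell$, so sparse that the numbers $\pi_\ell=1/(n_\ell p_\ell)$ satisfy
\[
\sum_{m>\ell}\pi_m\le\pi_\ell,\qquad\sum_\ell\pi_\ell<(1-\pi)/2 .
\]
The entries of $X$ have the symmetric distribution with mass $\pi$ at $0$, mass $\pi_\ell$ on $\{\pm\epsilon_\ell\}$, and the remaining mass on $\{\pm1\}$. The levels $1>\epsilon_1>\epsilon_2>\dots>0$ are chosen inductively below. Assumption~\ref{asm:x} holds with $\Sigma$ a fixed multiple of the identity.

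Let $n=n_\ell$. With probability at least $(1-2\pi_\ell)^{np}\to e^{-2}$, exactly one entry $x_{ij}$ equals $\pm\epsilon_\ell$ and no nonzero entry is smaller in absolute value. Condition on this event and on $(i,j)$. The other entries are then i.i.d., with mass $\pi+o(1)$ at zero, and the following hold with probability $1-o(1)$.
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item At least $k$ rows vanish in column $j$, and together these rows have rank $p-1$.
\item Column $j$ has a nonzero entry outside row $i$.
\end{enumerate}
Indeed, the number of rows vanishing in column $j$ is $(\pi+o(1))n\ge k+cn$ with high probability. Restricted to these rows, each other column lies in the span of the preceding ones with probability at most $(\pi+o(1))^{cn}$. This is Odlyzko's argument \cite{odlyzko}: in a subspace of codimension $d$, some $d$ coordinates are determined by the rest.

There are finitely many choices of $(i,j)$ and of the other entries satisfying (i) and (ii), and they do not involve $\epsilon_\ell$. Fix one, and let $u=x_{ij}$ tend to zero. At $u=0$ the matrix $X$ has full column rank, so $\|X^+\|$ stays bounded. We claim that $|W_{ji}|\to\infty$.

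For any $k$-subset $I$, put $B=L_IX$. For $t>0$,
\[
\frac12\,\frac{\partial}{\partial u}\log\det(B^\top B+t\,\Id)=\big[(B^\top B+t\,\Id)^{-1}B^\top\big]_{ji}.
\]
Expand the determinant in powers of $t$, and let the polynomial $P(u)$ be its lowest nonzero coefficient. Letting $t\to0$ gives $(B^+)_{ji}=P'(u)/(2P(u))$ wherever $P(u)\ne0$. Thus $u(B^+)_{ji}$ has a nonnegative limit as $u\to0$, namely half the order of vanishing of $P$ at $0$.

By (i), some $I$ consists of row $i$ and $k-1$ rows that vanish in column $j$ and have rank $p-1$. For this $I$ and $u\ne0$, the matrix $B$ has full column rank and $B\be_j=u\be_i$, so $u(B^+)_{ji}=1$. Hence $uW_{ji}$ has a positive limit, which proves the claim.

Choose $\epsilon_\ell$ so small that $|W_{ji}|\ge n(1+\|X^+\|)$ at $u=\pm\epsilon_\ell$ in all these configurations. Given $X$, the coordinate $(Wy)_j$ is centered Gaussian with standard deviation at least $|W_{ji}|$. So with conditional probability $1-o(1)$,
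\[
\|Wy\|\ge n^{3/4}(1+\|X^+\|),\qquad\|X^+y\|\le2\sqrt n\,\|X^+\| .
\]
Along the sequence $n_\ell$, the difference of risks $(\|Wy\|^2-\|X^+y\|^2)/p$ therefore exceeds $1$ with probability at least $e^{-2}-o(1)$.

\medskip\noindent(2) \underline{Gaussian features at $\bar\psi=1$.}
We use the following theorem of Pillai and Meng \cite[Theorem 1.1]{pm}. If $U$ and $V$ are i.i.d.\ centered Gaussian vectors whose covariance matrix, possibly singular, has positive diagonal, then every fixed convex combination of the ratios $U_j/V_j$ is standard Cauchy.

Now $k=p$. Condition on columns $2,\dots,p$ of $X$, and let $u_I\in\RR^n$ be a unit vector supported on $I$ and orthogonal to these columns. Then
\[
\be_1^\top\hb^0_{p,\infty}=\EE_I\,\frac{u_I^\top y}{u_I^\top X\be_1}.
\]
The numerators and the denominators form i.i.d.\ centered Gaussian vectors with unit variances. So this coordinate is standard Cauchy for every $n$. In contrast, given $X$, the coordinate $\be_1^\top X^+y$ is centered Gaussian with variance $[(X^\top X)^{-1}]_{11}$. This variance has the law of $1/\chi^2_{n-p+1}$, so $\be_1^\top X^+y\to0$ in probability. The two risks are the squares of these coordinates. \qed

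\subsection{Proof of Proposition~\ref{prop:density}}

Let $k_0=k(\bar\psi)$, so that $k_0\ge p+cn$ for large $n$. We first show that for a small constant $\eta$, almost surely for large $n$, $\|Z_Ia\|>\eta\sqrt n$ for all unit vectors $a\in\RR^p$ and all $|I|\ge k_0$. It suffices to take $|I|=k_0$.

Suppose this fails for some $(I,a)$, and that $\|Z\|_F^2\le2np$. Rounding as in Lemma~\ref{lem:invertible}, now with mesh $\eta/\sqrt p$, gives one of at most $(C/\eta)^p$ lattice vectors $a'$ with $1/2\le\|a'\|\le2$ and $\|Z_Ia'\|\le3\eta\sqrt n$. By \cite[Theorem 1.2]{rv15}, if independent variables have densities bounded by $K$, then any linear combination of them with a unit coefficient vector has density bounded by $\sqrt2K$. So each coordinate $\xi$ of $Z_Ia'$ satisfies $\EE e^{-\xi^2/\eta^2}\le C\eta$. As in \eqref{eq:laplace}, the union bound over $I$ and $a'$ is at most
\[
2^n\,(C/\eta)^p\,e^{9n}\,(C\eta)^{k_0}\le2^{-n}
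\]
for small $\eta$. The Borel--Cantelli lemma proves the claim.

It follows that \eqref{eq:uniform} holds at each point $(0,\psi)\in\cP$, that \eqref{eq:lipschitz} applies to the full data down to $\lambda=0$, and that $\|\hb^0_n\|$ is almost surely bounded. Since $g\le1$, \eqref{eq:fixed} gives $1-\psi\le\epsilon\,v(\epsilon,\psi)\le1$. Hence $0\le\Lambda(\epsilon,\psi)\le\epsilon/(1-\bar\psi)$.

Part (1) of Appendix~\ref{app:main} used only that $\bar\psi$ is finite. Applying \eqref{eq:positive} at $(\epsilon,\psi)$ therefore yields $\limsup_n\|\hb^0_{k,\infty}-\hb^0_n\|\le C\epsilon$ almost surely, and \eqref{eq:norm} follows as $\epsilon\to0$. The arguments for the risks and for finite ensembles are unchanged. \qed

\end{document}
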